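\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\D{\mathcal D}
\def\N{\mathcal N}
\def\C{\mathcal C}
\def\M{\mathcal M}
\def\RR{\mathcal R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\title{Non-uniqueness for singular fully nonlinear equations and for the normalized $p$-Laplacian with nonnegative data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Dirichlet and mixed problems for $|\nabla u|^\alpha F(x,\nabla u,D^2u)=f$ can have more than one viscosity solution even though $f$ is positive except at a single point. This happens, with $f$ of class $C^m$ for any given $m$, for the operator $|\nabla u|^\alpha\Delta u$ with any $\alpha\in(-1,0)$, and for the normalized $p$-Laplacian with any $2<p<\infty$ in dimension $N\ge3$. With a continuous $f$, it happens for a general uniformly elliptic $F$ when $\alpha$ is close to $-1$. The proof rests on self-similar barriers built on a snowflake.
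\end{abstract}

\section{Introduction}
The subject of this article is uniqueness for singular or degenerate elliptic equations which have no zero order term and whose datum does not change sign. Let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded domain, whose boundary is split into a closed part $\D\ne\emptyset$ and a possibly empty remainder $\N$. We study
\begin{equation}\label{pb}
\left\{\begin{array}{c}
|\nabla u|^\alpha F(x,\nabla u,D^2u)=f\quad\hbox{in }\Omega,\\[1ex]
u=0\ \hbox{ on }\D,\qquad \dfrac{\partial u}{\partial\vec n}=0\ \hbox{ on }\N,
\end{array}\right.
\end{equation}
where $\alpha>-1$, $F$ is uniformly elliptic and $f\ge0$ is continuous. The main examples of $F$ are Pucci's operators $\M^\pm_{a,A}$ and the normalized $p$-Laplacian
$$
F_p(\nabla u,D^2u)=\Delta u+(p-2)\frac{D^2u\,\nabla u\cdot\nabla u}{|\nabla u|^2},\qquad 1<p<\infty .
$$
For $F=F_p$ and $\alpha=0$, \eqref{pb} is the equation of tug-of-war with noise \cite{PS}, and $-f$ is a multiple of the running payoff. Changing $u$ into $-u$ gives the results below for $f\le0$.

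Birindelli, Demengel and Leoni \cite{BDL} proved that \eqref{pb} is well posed once a strictly monotone zero order term is added. Without that term they obtain existence only, because their comparison principle, like the earlier ones in \cite{BD1,BD2,Pa}, needs some strict inequality. If $F$ is homogeneous and $f>0$ in $\overline\Omega$, strictness is produced by multiplying a sub-solution by $1+\eps$, and uniqueness follows; see \cite{BDLerg,KMP,PS} for results under such a strict sign condition. At the other extreme, for $f\equiv0$, the factor $|\nabla u|^\alpha$ can be removed, see \cite{IS}. It is natural to expect uniqueness for every $f\ge0$, since the multiplication still acts in the right direction. This question is familiar for the infinity Laplacian: Peres, Schramm, Sheffield and Wilson \cite{PSSW} proved uniqueness for $\inf f>0$ and disproved it for sign changing $f$, and the case $f\ge0$ was left open there and in \cite{AS}. For uniformly elliptic $F$ we know of no answer in the literature.

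We prove that uniqueness fails, and that one zero of the datum is enough. Given $x_0\in\Omega$, we construct $f$ satisfying
\begin{equation}\label{sign}
f(x_0)=0,\qquad f>0\ \hbox{ in }\overline\Omega\setminus\{x_0\},
\end{equation}
for which \eqref{pb} has two different solutions. In Theorem \ref{main1} this is done for $F=F_p$, with $f\in C^m(\overline\Omega)$ and $m$ arbitrary, in each of the cases
\begin{itemize}
\item[(a)] $N\ge2$ and $-1<\alpha<\min\{0,p-2\}$;
\item[(b)] $N\ge3$, $p>2$ and $0\le\alpha<\alpha_p$, where $\alpha_p>0$ depends only on $p$.
\end{itemize}
Case (a) contains $|\nabla u|^\alpha\Delta u$ in the whole singular range, and case (b) contains the normalized $p$-Laplacian itself. The boundary condition is of Dirichlet type, or mixed if $p=2$. In Theorem \ref{main2} we treat the mixed problem for all the operators of \cite{BDL}, including Pucci's, when $\alpha$ is close to $-1$.

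These examples are unrelated to the non-uniqueness for $\Delta u=|\nabla u|^{-\alpha}$ studied in \cite{BDD}. That phenomenon comes from constant solutions, which are not solutions of \eqref{pb} where $f>0$.

We build a sub-solution $u$ and a super-solution $v$ with $u(x_0)=v(x_0)$ and $u<v$ on the boundary. The sign of $f$ is the main obstacle. Every $\lambda u$ with $\lambda\ge1$ is again a sub-solution, and this leads one to look for a pair with $u/v\to0$ at $x_0$. The same datum must then bend $v$ by a definite amount at every scale while leaving $u$ almost flat. A function which vanishes on one side of a surface, and has slope $s$ on the other, can absorb a datum of mass $\int s^{1+\alpha}$ spread along the surface, whereas its size is governed by the flux $\int s^{p-1}$. On a snowflake the first integral can be made arbitrarily larger than the second. If the datum is placed on a subset of dimension larger than $N-1$, then $v$ feels only its average.

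The growth of such integrals on snowflakes is known from the theory of harmonic measure, see Makarov \cite{Ma}. The iteration of a small corrugation, and the use of a third order term in dimension $N\ge3$ when the second order one vanishes, are ideas of Wolff \cite{W}, carried over to $p$-harmonic measure in \cite{LNV}. We do not use the results of these papers, and prove what we need directly.

Section 2 fixes the assumptions and recalls the known facts we use. In Section 3 we construct self-similar sub-solutions and establish a criterion for non-uniqueness. In Section 4 we verify the criterion and obtain the two theorems. The snowflake is constructed in Section 5, the Appendix.

\section{Notation and assumptions}
We write $x=(x',x_N)$, denote by $B_r$ the ball of radius $r$ centered at $0$, and set
$$t=1+\alpha>0,\qquad q=p-1 .$$
The domain $\Omega$ is of class $C^\infty$. As in \cite{BDL}, $\D$ is the closure of its relative interior, and the interface $\D\cap\overline\N$, if not empty, is a compact $C^2$ manifold of dimension $N-2$. We work under one of the following assumptions.
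\begin{itemize}
\item[(P)] $F=F_p$, and $\N=\emptyset$ unless $p=2$. We then set $F^\pm=F_p$.
\item[(U)] $F(x,\xi,X)$ satisfies (H1)--(H4) of \cite{BDL}: it vanishes for $X=0$, is uniformly elliptic with constants $0<a\le A$, is uniformly Lipschitz in $\xi$, and $|F(x,\xi,X)-F(y,\xi,X)|\le C|X||x-y|^{\theta}$ for some $\theta\in(\frac12,1)$. We then set $F^\pm=\M^\pm$, where $\M^+(X)=A\,{\rm tr}X^+-a\,{\rm tr}X^-$ and $\M^-(X)=-\M^+(-X)$.
\end{itemize}
In both cases $F^-\le F\le F^+$. We write $F^\pm[u]=F^\pm(\nabla u,D^2u)$ and $G^\pm[u]=|\nabla u|^\alpha F^\pm[u]$. These operators commute with rigid motions, and
\begin{equation}\label{scal}
G^\pm[\lambda u(\cdot/r)]=\lambda^tr^{-t-1}G^\pm[u](\cdot/r)\qquad\hbox{for }\lambda,r>0 .
\end{equation}

\begin{defi}
Let $\beta$ be continuous and nondecreasing. A function $u\in C(\overline\Omega)$ is a sub-solution of $|\nabla u|^\alpha F-\beta(u)=h$, with the boundary conditions of \eqref{pb}, if:
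\begin{itemize}
\item[(i)] $|\nabla\varphi|^\alpha F(x,\nabla\varphi,D^2\varphi)-\beta(u)\ge h$ at any point of $\Omega$ where a $C^2$ function $\varphi$ with nonzero gradient touches $u$ from above;
\item[(ii)] $-\beta(u)\ge h$ at any point of $\Omega$ near which $u$ is constant;
\item[(iii)] $u\le0$ on $\D$, and $\partial\varphi/\partial\vec n\le0$ at any point of $\N$ where a $C^1$ function $\varphi$ touches $u$ from above.
\end{itemize}
Super-solutions are defined symmetrically, and a solution is both.
\end{defi}
For $\alpha\ge0$ this agrees with the usual notion of viscosity solution, see \cite{AR}. We use the following known facts. They are \cite[Theorems 3.3, 3.4, 4.8 and Corollary 4.9]{BDL} under (U), which includes the Laplacian, and they are proved in \cite{BD1,BD2} for the Dirichlet problem under (P).

\begin{prop}\label{known}
Let $\beta_\eps(s)=\eps|s|^\alpha s$, $\eps>0$, and $0\le h_\eps\in C(\overline\Omega)$. The equation $|\nabla w|^\alpha F-\beta_\eps(w)=h_\eps$, with the boundary conditions of \eqref{pb}, has a solution $w_\eps$. It lies above every sub-solution and below every super-solution. If, as $\eps\to0$, $h_\eps\to f$ uniformly and $w_\eps$ stays bounded, then a subsequence of $w_\eps$ converges uniformly to a solution of \eqref{pb}.
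\end{prop}

\begin{defi}
A continuous function $u\ge0$ is \emph{admissible} in an open set if, near each point of this set where $u>0$, it is the maximum of finitely many $C^2$ functions $\phi$ with $\nabla\phi\ne0$ and $F^-[\phi]>0$. For $U,u\geq0$ we write $U\prec u$ on a set if at each of its points either $U=0$ or $U<u$.
\end{defi}
Suppose that $u$ is admissible near a closed ball $\overline B$, that $U\in C(\overline B)$ is admissible in $B$, and that $U\prec u$ on $\partial B$. Then the function equal to $\max\{u,U\}$ in $B$, and to $u$ elsewhere, is admissible. We say that it is obtained by \emph{gluing} $U$ to $u$.

\begin{lemme}\label{barrier}
Let $O$ be a smooth bounded domain and $B_0\Subset O$ a ball. There is $b\in C(\R^N)\cap C^2(\overline O)$, positive in $O$ and zero outside, such that $\nabla b\ne0$ and $F^-[b]>0$ in $\overline O\setminus B_0$.
\end{lemme}
\begin{proof}
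By \cite[Lemma 1.1]{FI} there is $\psi\in C^2(\overline O)$, positive in $O$ and zero on $\partial O$, whose critical points all lie in $B_0$. It is obtained from a Morse function by moving the critical points with a diffeomorphism. By uniform ellipticity, $b=e^{M\psi}-1$ works for $M$ large.
\end{proof}

\section{Construction of sub- and super-solutions}
\subsection{Self-similar sub-solutions}
\begin{defi}
A \emph{generator} consists of:
\begin{itemize}
\item a compact convex set $K\subset B_1\cap\{x_N<0\}$;
\item finitely many similarities $T_i$, of ratios $r_i$, such that the balls $T_i(\overline B_1)$ are disjoint and contained in $K$, and numbers $0<s_i\le1/r_i$;
\item a function $W\in C(\overline B_1)$, admissible in $B_1$, such that
\end{itemize}
$$
W\prec x_N^+\ \hbox{ on }\partial B_1,\qquad W\circ T_i\ge r_is_i\,x_N^+\ \hbox{ in }\overline B_1,\qquad W=0\ \hbox{ on }T_i(K).
$$
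\end{defi}
For a word $I=(i_1,\dots,i_n)$ of length $|I|=n$ we set $T_I=T_{i_1}\circ\dots\circ T_{i_n}$, $r_I=r_{i_1}\cdots r_{i_n}$ and $s_I=s_{i_1}\cdots s_{i_n}$.

\begin{lemme}\label{iter}
Given a generator, there are $c,C>0$ and functions $U_n\in C(\overline B_1)$, $n\ge0$, admissible in $B_1$, such that $U_n\le C$ and $U_n\prec x_N^+$ on $\partial B_1$. Moreover, if $|I|=n$, then near $T_I(K)$ the function $U_n$ is positive, of class $C^2$, and
$$G^-[U_n]\ge c\,s_I^t/r_I .$$
\end{lemme}
\begin{proof}
Take a smooth domain $O\supset K$ whose closure meets $\partial B_1$ only where $x_N>\frac12$, and which contains a closed ball $\overline B_0$ disjoint from $\overline B_1$. Let $U_0$ be the function of Lemma \ref{barrier}, scaled so that $U_0<\frac12$. It has the required properties for $n=0$.

Define $U_{n+1}$ by gluing to $W$ the functions $r_is_i\,U_n\circ T_i^{-1}$ in the balls $T_i(B_1)$. This is possible because $r_is_iU_n\prec W\circ T_i$ on $\partial B_1$. The boundary inequality is inherited from $W$, and $U_n$ stays bounded because $r_is_i\le1$. Since $W=0$ on $T_i(K)$ and $T_I(K)\subset K$, induction gives $U_n=r_Is_I\,U_0\circ T_I^{-1}$ near $T_I(K)$. The conclusion follows from \eqref{scal}.
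\end{proof}

The next statement is the source of the gain under (P). Its proof is postponed to the Appendix.

\begin{prop}\label{snow}
Assume {\rm(P)}. For $p>2$ there is $\alpha_p\in(0,p-2]$ such that the following holds. In each of the cases {\rm(a)} and {\rm(b)} there is a generator with
$$
\sum_ir_i^{N-1}s_i^t>\max\Big\{1,\ \sum_ir_i^{N-1}s_i^q\Big\}.
$$
\end{prop}

\subsection{A criterion for non-uniqueness}
Three ingredients are needed. The first two are the following.
\begin{itemize}
\item[(A1)] There are a compact convex set $K\subset B_1\cap\{x_N<0\}$, constants $\Lambda>1$ and $c,C>0$, and for every $n\ge1$ two functions $g_n$, $\widehat U_n$ with these properties. The function $g_n\ge0$ is smooth and supported in $K$. The function $\widehat U_n\in C(\overline B_1)$ is admissible in $B_1$, $\widehat U_n\le C$, and $\widehat U_n\prec x_N^+$ on $\partial B_1$. Near $\supp g_n$ it is positive, of class $C^2$, and $G^-[\widehat U_n]\ge c\Lambda^ng_n$.
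\item[(A2)] There are an open cone $\C\neq\emptyset$ with vertex $0$ and functions $u_0,v_0$, positively homogeneous of degrees $\kappa_u>\kappa_v>1$. The function $u_0$ is admissible in $\R^N$ and $\{u_0>0\}=\C$. The function $v_0$ is smooth and positive in $\R^N\setminus\{0\}$, and $F^+[v_0]<0$ in $\overline\C\setminus\{0\}$.
\end{itemize}
Let $\RR=\{\frac12<|x|<2\}$. By homogeneity $\nabla v_0\ne0$, so we can fix $\eta\in(0,\frac12)$ so small that
$$v_1=\big(1+\eta(\log_2|x|)^2\big)v_0$$
satisfies $\nabla v_1\ne0$ in $\overline\RR$ and $F^+[v_1]<0$ in $\overline\RR\cap\overline\C$. We also fix $\chi\in C_c^\infty(\{\frac13<|x|<3\}\setminus\overline\C)$, $0\le\chi\le1$, equal to $1$ at the points of $\overline\RR$ where $F^+[v_1]\ge0$. Finally, we set
$$z_0=(10,\dots,10),\qquad Z=z_0+20\Z^N,\qquad \tilde g_n(x)=\sum_{z\in Z}g_n(x-z).$$
The third ingredient is a homogenization property which is uniform in $n$.
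\begin{itemize}
\item[(A3)] For all small $\ell>0$ and all $n\geq1$ there is $V_n\in C^2(\RR)\cap C^1(\overline\RR)$ such that $G^+[V_n]\le C\chi\,\tilde g_n(\cdot/\ell)$ in $\RR$, with $C$ independent of $n$. Moreover $\sup_n\|V_n-v_1\|_{C^1(\overline\RR)}\to0$ as $\ell\to0$.
\end{itemize}
Given an integer $n_*\ge1$, let $n_j$ be the least integer such that
\begin{equation}\label{nj}
\Lambda^{n_j-n_*}\ge2^{jt(\kappa_u-\kappa_v)},
\end{equation}
and define
\begin{equation}\label{f0}
f_0(x)=\sum_{j\ge0}2^{-j\mu}\,\chi(2^jx)\,\tilde g_{n_j}(2^jx/\ell),\qquad \mu=t(\kappa_v-1)-1 .
\end{equation}

\begin{prop}\label{crit}
Assume {\rm(A1)--(A3)}, and that for all $\ell$ and $n_*$ the series \eqref{f0} converges in $C^m(\R^N)$, $m\ge0$. Then for any $x_0\in\Omega$ there is $f\in C^m(\overline\Omega)$ satisfying \eqref{sign} for which \eqref{pb} has two different solutions. It depends on $F$ only through $F^\pm$.
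\end{prop}
\begin{proof}
We take $x_0=0$. Steps 1--3 involve only $G^\pm$, so by \eqref{scal} we may assume in them that $\Omega$ contains as large a ball around $0$ as we need.

We call \emph{cells} the balls $\ell(z+\overline B_1)$, $z\in Z$, which meet $\supp\chi$, and \emph{cores} the corresponding sets $\ell(z+K)$. Fix $\ell$ so small that the cells lie in $\{\frac13<|x|<3\}\setminus\overline\C$, and that $\nabla V_n\ne0$ and $|V_n-v_1|\le\frac\eta3v_0$ in $\overline\RR$ for all $n$.

The dilates of the cells by the factors $2^{-j}$, $j\in\Z$, are pairwise disjoint. Indeed, compare the factors $2^{-j}$ and $2^{-j'}$ with $j'>j$. If $j'-j\ge4$, the balls lie in disjoint annuli. If $j'-j\le3$, the first coordinates of their centers differ by at least $10\cdot2^{-j'}\ell$, and the sum of their radii is at most $9\cdot2^{-j'}\ell$.

The constants $c_0,c_1,C_1,C_2$ below do not depend on $n_*$.

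\medskip\noindent\emph{Step 1: the super-solution.} For $0<|x|\le1$ let
$$\hat v(x)=\min\big\{2^{-j\kappa_v}V_{n_j}(2^jx):\ j\ge0,\ 2^jx\in\overline\RR\big\},\qquad \hat v(0)=0 .$$
If $2^jx\in\partial\RR$, the $j$-th competitor is at least $(1+\frac{2\eta}3)v_0(x)$, while a neighboring one is at most $(1+\frac\eta3)v_0(x)$. Hence, away from $0$, $\hat v$ is locally the minimum of finitely many $C^2$ functions with nonzero gradient. By \eqref{scal} and (A3) they satisfy $G^+\le C_1f_0$. Also $\frac12v_0\le\hat v\le2v_0$.

Let $c_0=\frac14\min_{\partial B_1}v_0$, and set $v=\min\{\hat v,c_0\}$ in $B_1$ and $v=c_0$ outside. Since $\kappa_v>1$, any function touching $v$ from below at $0$ has zero gradient there. Therefore, in the viscosity sense,
\begin{equation}\label{v}
G^+[v]\le C_1f_0\ \hbox{ in }\Omega,\qquad 0=v(0)\le v\le c_0,\qquad v=c_0\ \hbox{ near }\partial\Omega .
\end{equation}

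\medskip\noindent\emph{Step 2: the sub-solution.} The dilates of the cores form a locally finite family of disjoint compact convex sets in $\R^N\setminus\{0\}$, so their complement is connected. We can thus choose a smooth domain $O\Subset B_R\setminus\{0\}$, for some $R\ge3$, whose closure avoids all of them, and which contains a closed ball $\overline B_0\subset\C$ and the closed upper halves of the cells. Let $b$ be given by Lemma \ref{barrier} and scaled so that $b<u_0$ on $\overline B_0$. Then
$$u_1=\max\Big\{u_0,\ \sup_{j\ge0}2^{-j\kappa_u}b(2^j\cdot)\Big\}$$
is admissible in $\R^N\setminus\{0\}$ and vanishes on the dilates of the cores.

Let $b_0>0$ be the minimum of $b$ on the closed upper halves of the cells. For each $j\ge0$ and each cell, we glue to $u_1$ the function
\begin{equation}\label{piece}
b_0\,2^{-j\kappa_u}\,\widehat U_{n_j}(2^jx/\ell-z)\quad\hbox{in }2^{-j}\ell(z+B_1).
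\end{equation}
The resulting function $u_2$ is admissible in $\R^N\setminus\{0\}$, and $u_2\le C|x|^{\kappa_u}$ with $C$ independent of $n_*$. Near each point of $\supp f_0\setminus\{0\}$ it is positive and coincides with one of the functions \eqref{piece}. By \eqref{scal}, (A1) and \eqref{nj}, we have there
\begin{equation}\label{gain}
G^-[u_2]\ge c_1\,2^{-j(t(\kappa_u-1)-1)}\Lambda^{n_j}\,\tilde g_{n_j}(2^jx/\ell)\ge c_1\Lambda^{n_*}f_0 .
\end{equation}

We now make this function positive and extend it to $\Omega\supset\overline B_{R+1}$. Choose $\omega\in C^2([0,R+1])$ with $\omega(0)=0$, $\omega\le1$, and $\omega',\omega''>0$ away from $0$. Taking it small and flat enough, we have $\omega(|x|)<u_2(x)$ on $\supp f_0\setminus\{0\}$.

Enlarge $\Omega$ to a smooth domain $\Omega'$ by pushing out a small piece of the interior of $\D$. Let $b_*$ be given by Lemma \ref{barrier} for $\Omega'\setminus\overline B_R$ and a ball compactly contained in $\Omega'\setminus\overline\Omega$. Scale it, independently of $n_*$, so that $b_*>u_2+1$ on $\partial B_{R+1}$. Set
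$$u_3=\max\{u_2,\omega(|\cdot|),b_*\}\ \hbox{ in }B_{R+1},\qquad u_3=b_*\ \hbox{ in }\overline\Omega\setminus B_{R+1}.$$
Then $u_3\in C(\overline\Omega)$ is positive and admissible in $\Omega\setminus\{0\}$, $u_3(0)=0$, and $u_3\le C_2$. It equals $u_2$ near $\supp f_0\setminus\{0\}$. Moreover $\partial u_3/\partial\vec n\le0$ on $\N$, because $b_*$ vanishes there.

\medskip\noindent\emph{Step 3: the datum.} Let $u=\frac{c_0}{2C_2}u_3$, so that $0\le u\le c_0/2$. By \eqref{gain} we can fix $n_*$ so large that $G^-[u]\ge2C_1f_0$ in $\Omega\setminus\{0\}$. Near each point of $\overline\Omega\setminus\{0\}$, $G^-[u]$ is also bounded below by a positive constant. Summing the elements of a locally finite partition of unity with small enough positive coefficients, we get $g\in C^\infty(\overline\Omega)$, vanishing only at $0$, such that $G^-[u]\ge2g\geq0$. We set
$$f=C_1f_0+g .$$
Then $f\in C^m(\overline\Omega)$ satisfies \eqref{sign}, and $G^-[u]\ge f$ in $\Omega\setminus\{0\}$. At the minimum point $0$, every function touching $u$ from above has zero gradient, and $u$ is nowhere locally constant. So $G^-[u]\ge f$ in all of $\Omega$.

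\medskip\noindent\emph{Step 4: two solutions.} Let $w_\eps$ and $\hat w_\eps$ be given by Proposition \ref{known} for the data $f$ and $f+\beta_\eps(c_0)$ respectively. For the first problem, $u-c_0/2\le0$ is a sub-solution and $0$ is a super-solution. For the second, $u-3c_0/2\le-c_0$ is a sub-solution and, by \eqref{v}, $v-c_0\ge-c_0$ is a super-solution. Hence
$$u-\tfrac12c_0\le w_\eps\le0,\qquad u-\tfrac32c_0\le\hat w_\eps\le v-c_0 .$$
Along a subsequence, $w_\eps$ and $\hat w_\eps$ converge to solutions $w$ and $\hat w$ of \eqref{pb}. They are different, since $w(0)\ge-c_0/2>-c_0\ge\hat w(0)$.
\end{proof}

\section{Non-uniqueness results}
\subsection{Operators of $p$-Laplace type}
\begin{theo}\label{main1}
Assume {\rm(P)} and either {\rm(a)} or {\rm(b)}. For every $x_0\in\Omega$ and every integer $m\ge0$ there is $f\in C^m(\overline\Omega)$, vanishing at $x_0$ and positive elsewhere, such that problem \eqref{pb} has at least two solutions.
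\end{theo}
\begin{proof}
We check the hypotheses of Proposition \ref{crit}.

\medskip\noindent\emph{Verification of} (A1). Take the generator of Proposition \ref{snow}, and write $S_e=\sum r_i^{N-1}s_i^e$. Fix $n_0$ such that $S_t^{n_0}-S_q^{n_0}>1$, and let $\mathcal A$ be the set of words of length $n_0$ with $s_I\le1$. In both cases (a) and (b) we have $t<q$, so $s_I^t\le s_I^q$ for the discarded words. Thus
$$\Lambda:=\sum_{I\in\mathcal A}r_I^{N-1}s_I^t\ge S_t^{n_0}-S_q^{n_0}>1 .$$
Fix a smooth probability density $g_0$ supported in $K$, and set
$$g_n=\Lambda^{-n}\sum_{I\in\mathcal A^n}\frac{s_I^t}{r_I}\,g_0\circ T_I^{-1},\qquad\widehat U_n=U_{nn_0}.$$
Then (A1) follows from Lemma \ref{iter}. Moreover $\int g_n=1$ and, with $\varrho=\min_{I\in\mathcal A}r_I$,
\begin{equation}\label{rough}
\|g_n\|_{C^m}\le C\varrho^{-n(m+1)} .
\end{equation}

Fix $\delta\in(0,1)$ with $\varrho^\delta\ge1/\Lambda$. We claim that, uniformly in $n$ and $y$,
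\begin{equation}\label{morrey}
\int_{y+B_r}g_n\le Cr^{N-1+\delta}\qquad\hbox{for }r\le1 .
\end{equation}
For each word of $\mathcal A^n$, take its shortest initial segment $I\in\mathcal A^k$ with $r_I\le r$, or the whole word if there is none. The distinct balls $T_I(B_1)$ so obtained are disjoint, cover $\supp g_n$, and have radius at least $\varrho r$. So a bounded number of them meet $y+B_r$. If $r_I\le r$, the mass of $g_n$ in $T_I(B_1)$ is $\Lambda^{-k}r_I^{N-1}s_I^t\le r_I^{N-1+\delta}\le r^{N-1+\delta}$. Otherwise $k=n$, and $g_n\le Cr_I^{\delta-1}\le Cr^{\delta-1}$ in $T_I(B_1)$. This proves \eqref{morrey}.

\medskip\noindent\emph{Verification of} (A2). We recall from \cite{Kr,To} that a circular cone $\C$ carries a positive $p$-harmonic function $h$ which vanishes on $\partial\C$ and is homogeneous of some degree $\kappa$. It is smooth with nonzero gradient in $\overline\C\setminus\{0\}$, and $\kappa\to\infty$ as the aperture tends to $0$. We fix $\C$ so that $t(\kappa/2-1)-1\ge m+2$.

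For $\theta\in(0,\frac12)$, to be chosen below, let $u_0=h^{1+\theta}$ in $\C$ and $u_0=0$ outside. This function is admissible. Let $h_\tau=h+\tau|x|^\kappa$ and $v_0=h_\tau^{1-\theta}$ in $\overline\C$. Then
$$F_p[v_0]=(1-\theta)h_\tau^{-\theta}\Big(F_p[h_\tau]-\theta q\,\frac{|\nabla h_\tau|^2}{h_\tau}\Big).$$
This is negative in $\overline\C\setminus\{0\}$ for small $\tau>0$, since $F_p[h_\tau]\to0$ uniformly on $\overline\C\cap\partial B_1$. We extend $v_0$ to a smooth positive homogeneous function in $\R^N\setminus\{0\}$. Thus (A2) holds with $\kappa_u=(1+\theta)\kappa$ and $\kappa_v=(1-\theta)\kappa$.

\medskip\noindent\emph{Convergence of} \eqref{f0}. We have $\mu\ge m+2$ and $\kappa_u-\kappa_v=2\theta\kappa$. By \eqref{nj} we can fix $\theta$ so small that $\varrho^{-n_j(m+1)}\le C2^j$, with $C$ depending on $n_*$. By \eqref{rough}, the $j$-th term of \eqref{f0} then has $C^m$ norm at most $C2^{-j}$.

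\medskip\noindent\emph{Verification of} (A3). Let $\Delta_pV=\dive(|\nabla V|^{p-2}\nabla V)=|\nabla V|^{p-2}F_p[V]$. By the choice of $\chi$ there is $M$ such that $\Delta_pv_1\le M\chi$ in $\overline\RR$. Let $P_n$ be a $20\Z^N$-periodic solution of $\Delta P_n=20^N\tilde g_n-1$. By \eqref{morrey} and the standard estimate for Newtonian potentials, $\nabla P_n$ is bounded in $C^{0,\delta}$ uniformly in $n$. We look for $V_n$ such that
\begin{equation}\label{Vn}
\Delta_pV_n=\Delta_pv_1+M\chi\big(20^N\tilde g_n(\cdot/\ell)-1\big)\ \hbox{ in }\RR,\qquad V_n=v_1\ \hbox{ on }\partial\RR .
\end{equation}
The last term of the equation equals $\dive Y+h_0$, where
$$Y=M\ell\chi\,(\nabla P_n)(\cdot/\ell),\qquad h_0=-M\ell\,\nabla\chi\cdot(\nabla P_n)(\cdot/\ell).$$
Hence $\|Y\|_{C^{0,\delta}}+\|h_0\|_\infty\le C\ell^{1-\delta}$, uniformly in $n$.

Since $\nabla v_1\ne0$, the equation for $\varphi=V_n-v_1$ has the form
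$$\dive(\mathsf A(x)\nabla\varphi)=\dive\big(Y-Q(x,\nabla\varphi)\big)+h_0 .$$
Here $\mathsf A$ is smooth and uniformly elliptic, and $Q(x,\xi)$ is smooth for small $\xi$ and vanishes to second order at $\xi=0$. By the $C^{1,\delta}$ theory of linear equations in divergence form \cite[Theorems 8.33 and 8.34]{GT} and the contraction principle, for small $\ell$ there is a solution with $\|\varphi\|_{C^{1,\delta}(\overline\RR)}\le C\ell^{1-\delta}$. The equation is then nondegenerate and has smooth data, so $V_n$ is smooth in $\RR$. Finally, \eqref{Vn} gives
$$G^+[V_n]=|\nabla V_n|^{t-q}\Delta_pV_n\le C\chi\,\tilde g_n(\cdot/\ell).\qedhere$$
\end{proof}

\subsection{Fully nonlinear operators}
When $t$ is small, the loss in the slopes hardly matters and neither the snowflake nor the divergence structure is needed.

\begin{theo}\label{main2}
There is $\alpha_0\in(-1,0)$, depending only on $N$, $a$ and $A$, with the following property. For every $\alpha\in(-1,\alpha_0)$ and $x_0\in\Omega$ there is $f\in C(\overline\Omega)$, vanishing at $x_0$ and positive elsewhere, such that for every $F$ satisfying {\rm(U)} problem \eqref{pb} has at least two solutions.
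\end{theo}
\begin{proof}
\emph{Verification of} (A2). For a smooth $\varphi:\R^{N-1}\to\R$ and $x_N>0$, let $H_\varphi(x)=x_N^\kappa\varphi(\kappa x'/x_N)$. As $\kappa\to\infty$,
$$H_\varphi(e_N+y/\kappa)\to E_\varphi(y):=e^{y_N}\varphi(y')\quad\hbox{in }C^2_{loc}.$$
Let $\varphi_1=1-\frac Aa|y'|^2$, so that $\M^+(D^2E_{\varphi_1}(0))<0$. Fix $r_0$ such that $\varphi_1>0$ and $\M^+(D^2E_{\varphi_1})<0$ on the disc $\{|y'|\le r_0,\ y_N=0\}$. Let $\varphi_2=r_0^2-|y'|^2$ and $E=E_{\varphi_2}$. Since $\nabla E\ne0$ on this disc, there is $k\ge2$, depending only on $N,a,A$, such that
$$\M^-\big((k-1)\nabla E\otimes\nabla E+E\,D^2E\big)>0\quad\hbox{on the disc.}$$
For all large $\kappa$, these strict inequalities pass to $H_{\varphi_1}$ and $H_{\varphi_2}$ and, by homogeneity, hold in $\overline\C\setminus\{0\}$, where $\C=\{\kappa|x'|<r_0x_N\}$. So (A2) holds with $u_0=H_{\varphi_2}^k$ in $\C$, with $v_0$ any smooth positive homogeneous extension of $H_{\varphi_1}|_{\overline\C}$, and with $\kappa_v=\kappa$, $\kappa_u=k\kappa$.

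\medskip\noindent\emph{A periodic corrector.} Let $B'=-\frac12e_N+B_{1/8}$. Let $0\le\zeta\le1$ be smooth, $20\Z^N$-periodic, supported in $B'+20\Z^N$, and equal to $1$ on a smaller ball. Arguing as in Lemma \ref{barrier} on the torus, we find a periodic $C^2$ function $P=-e^{M\psi}$ with $\M^+(D^2P)<0$ outside the translates of that smaller ball. After multiplying it by a constant,
$$\M^+(D^2P)\le-1+\tfrac\lambda2\zeta\qquad\hbox{for some }\lambda=\lambda(N,a,A)\ge2 .$$
For $\rho$ small, with $1/\rho$ an integer, define the periodic functions
$$\zeta_0=1,\qquad\zeta_n(x)=\prod_{i<n}\zeta(x/\rho^i),\qquad P_n(x)=\sum_{j<n}(\lambda\rho^2)^j\zeta_j(x)P(x/\rho^j).$$
We have $|\nabla\zeta_j|+\rho^j|D^2\zeta_j|\le C\sum_{i<j}\rho^{-i}\zeta_i$. Since $\M^+$ is subadditive, it follows that
$$\M^+(D^2P_n)\le\sum_{j<n}\lambda^j\Big(-\zeta_j+\frac\lambda2\zeta_{j+1}\Big)+C\sum_{i<j<n}(\lambda\rho)^{j-i}\lambda^i\zeta_i .$$
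We fix $\rho\le\frac12\lambda^{-2k-1}$ so small that the last term is at most $\frac12\sum_{i<n}\lambda^i\zeta_i$. Then, for all $n\geq1$,
\begin{equation}\label{corr}
\M^+(D^2P_n)\le-\tfrac12+\tfrac12\lambda^n\zeta_n,\qquad\|P_n\|_{C^1}\le C .
\end{equation}

\medskip\noindent\emph{Verification of} (A1). Let $K=-\frac12e_N+\overline B_{1/4}$. Let $T_i(x)=\rho(z_i+x)$, with $z_i\in20\Z^N$, be all the maps of this form for which $T_i(\overline B_1)$ meets $\overline{B'}$. As $\rho\le\frac1{16}$, these disjoint balls lie in $K$.

Choose a smooth domain $O$ which contains their closed upper halves and a closed ball disjoint from $\overline B_1$. We require that $\overline O$ avoid the sets $T_i(K)$ and meet $\partial B_1$ only where $x_N>\frac12$. Lemma \ref{barrier} gives a function $W$, which we scale so that $W<\frac12$. We obtain a generator with $r_i=\rho$ and $s_i=s$, where $s\in(0,1]$ does not depend on $\alpha$.

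Let $g_n=\lambda^n\zeta_n$ in $B_1$ and $g_n=0$ outside. By induction, $\supp g_n$ lies in the union of the sets $T_I(K)$ with $|I|=n-1$. Choose $\alpha_0\in(-1,0)$ with $s^{1+\alpha_0}\ge\frac12$. For $\alpha<\alpha_0$, Lemma \ref{iter} gives (A1) with $\widehat U_n=U_{n-1}$ and
$$\Lambda=\frac{s^t}{\lambda\rho}\ge\lambda^{2k}.$$

\medskip\noindent\emph{Convergence of} \eqref{f0}. By \eqref{nj}, $g_{n_j}\le\lambda^{n_j}\le\Lambda^{n_j/(2k)}\le C2^{jt\kappa/2}$. So the $j$-th term of \eqref{f0} is at most $C2^{-j(t\kappa/2-t-1)}$. Taking $\kappa>2+2/t$, the series converges uniformly.

\medskip\noindent\emph{Verification of} (A3). Choose $M$ such that $\M^+(D^2v_1)<M\chi$ in $\overline\RR$, and set
$$V_n=v_1+2M\ell^2\chi\,P_n(\cdot/\ell-z_0).$$
By \eqref{corr}, $\|V_n-v_1\|_{C^1}\le C\ell$. Since $\tilde g_n=\lambda^n\zeta_n(\cdot-z_0)$, we also have, for $\ell$ small independently of $n$,
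$$\M^+(D^2V_n)\le\M^+(D^2v_1)-M\chi+C\ell+M\chi\,\tilde g_n(\cdot/\ell)\le M\chi\,\tilde g_n(\cdot/\ell).$$
As $|\nabla V_n|$ is bounded away from $0$, (A3) follows. Proposition \ref{crit} concludes the proof.
\end{proof}

\begin{rema}
These theorems show that the solution given by \cite[Theorem 4.10]{BDL} need not be unique, and that the strictness assumptions in \cite[Theorem 3.3]{BDL} cannot be replaced by a weak sign condition on the datum. For $\alpha=p-2$ the operator is the variational $p$-Laplacian, for which uniqueness holds. The method says nothing for $\alpha>p-2$. In particular, it leaves open the case $f\ge0$ for $|\nabla u|^\alpha\Delta u$ with $\alpha>0$ and for the normalized $p$-Laplacian with $p<2$. It also leaves open the normalized $p$-Laplacian in the plane.
\end{rema}

\section{Appendix}
It remains to prove Proposition \ref{snow}. We first construct a periodic corrugation of the function $x_N$, and then localize it. Let $\gamma=q^{-1/2}$, and let $L=\Delta_{x'}+q\,\partial_N^2$ be the linearization of $F_p$ at $x_N$.

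\begin{lemme}\label{wiggle}
For $p>2$ there is $\alpha_p\in(0,p-2]$ such that, in each of the cases {\rm(a)} and {\rm(b)}, there is a smooth function $\phi$ on $\{x_N\ge-1\}$, periodic in $x'$, with the following properties.
\begin{itemize}
\item[\rm(i)] $\phi<0$ on $\{x_N=-1\}$ and $\partial_N\phi\ge\frac12$. The function $\phi-x_N$ and its first and second derivatives are $O(e^{-\gamma x_N/2})$.
\item[\rm(ii)] $F_p[\phi]\ge c\,e^{-\gamma x_N/2}$ for some $c>0$.
\item[\rm(iii)] $J_t>1>J_q$, where $J_e$ is the integral of $|\nabla\phi|^e$ over $\{\phi=0\}$ per unit area of $\R^{N-1}$.
\end{itemize}
\end{lemme}
\begin{proof}
In case (a) let $\vartheta(x')=\cos x_1$. In case (b) let $\vartheta(x')=\sum_{j=1}^3\cos(\xi_j\cdot x')$, where the $\xi_j\in\R^{N-1}$ are unit vectors with $\xi_1+\xi_2+\xi_3=0$; this requires $N\ge3$. In both cases $\vartheta$ is periodic and $\Delta\vartheta=-\vartheta$, so $w_1=e^{-\gamma x_N}\vartheta$ solves $Lw_1=0$. A bar will denote the mean value in $x'$.

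Let $\mathcal E$ be the span of the functions $x_N^je^{-k\gamma x_N}\tau(x')$, where $j\ge0$ and $k\ge1$ are integers and $\tau$ is a trigonometric polynomial with the periods of $\vartheta$. This space is stable under products and derivatives. Solving ordinary differential equations with constant coefficients, one sees that $L$ maps $\mathcal E$ onto itself. We have
$$F_p[x_N+w]=Lw+\sum B_{ij}(\nabla w)\,\partial_{ij}w,$$
with $B_{ij}$ smooth near $0$ and $B_{ij}(0)=0$. So we can choose successively $w_2,w_3\in\mathcal E$ to cancel the terms of order $\eps^2$ and $\eps^3$ in $F_p[x_N+\eps w_1+\eps^2w_2+\eps^3w_3]$. The remainder is $O(\eps^4e^{-\gamma x_N/2})$. We set
$$\phi=x_N+\eps w_1+\eps^2w_2+\eps^3w_3+M\eps^4e^{-\gamma x_N/2}.$$
Since $Le^{-\gamma x_N/2}=\frac14e^{-\gamma x_N/2}$, taking first $M$ large and then $\eps>0$ small we get (i) and
\begin{equation}\label{res}
\eps^4e^{-\gamma x_N/2}\le F_p[\phi]\le C\eps^4e^{-\gamma x_N/2}.
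\end{equation}

For $z\ge0$ the level set $\{\phi=z\}$ is a graph $x_N=h(x',z)$, where
$$h=z-\eps w_1(x',z)+O(\eps^2e^{-\gamma z/2})$$
together with two derivatives in $x'$. Denote by $\langle\cdot\rangle_z$ the integral over this graph per unit area of $\R^{N-1}$. Let $\nu=\nabla\phi/|\nabla\phi|$ and $H=\dive\nu$. Then $F_p[\phi]=q\,D^2\phi\,\nu\cdot\nu+|\nabla\phi|H$, and therefore
$$\dive(|\nabla\phi|^e\nu)=\frac{q-e}q|\nabla\phi|^eH+\frac eq|\nabla\phi|^{e-1}F_p[\phi].$$
Since $\langle|\nabla\phi|^e\rangle_z\to1$ as $z\to\infty$, the divergence theorem and the coarea formula give
\begin{equation}\label{J}
J_e=1-\frac{q-e}q\int_0^\infty\langle|\nabla\phi|^{e-1}H\rangle_z\,dz-\frac eq\int_0^\infty\langle|\nabla\phi|^{e-2}F_p[\phi]\rangle_z\,dz .
\end{equation}
In particular $J_q<1$. By \eqref{res}, the last integral is $O(\eps^4)$.

The formula for the mean curvature of a graph, together with $\overline{\Delta h}=0$ (derivatives of $h$ being taken in $x'$), yields
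\begin{equation}\label{H}
\langle H\rangle_z=\overline{\left(\frac{D^2h\,\nabla h\cdot\nabla h}{1+|\nabla h|^2}\right)}
=-\eps^3e^{-3\gamma z}\ \overline{D^2\vartheta\,\nabla\vartheta\cdot\nabla\vartheta}+O(\eps^4e^{-\gamma z/2}).
\end{equation}
Moreover $H=-\eps w_1$ and $|\nabla\phi|=1-\eps\gamma w_1$, up to errors $O(\eps^2e^{-\gamma z/2})$. Hence
$$\langle|\nabla\phi|^{t-1}H\rangle_z=(t-1)\gamma\eps^2e^{-2\gamma z}\,\overline{\vartheta^2}+O(\eps^3e^{-\gamma z/2}),$$
and \eqref{J} becomes
$$J_t=1+\frac{(q-t)(1-t)}{2q}\,\overline{\vartheta^2}\,\eps^2+O(\eps^3).$$
In case (a) we have $t<\min\{1,q\}$, so $J_t>1$ for small $\eps$.

In case (b) we first take $t=1$, for which the second order term vanishes. Integrating by parts twice and using $\Delta\vartheta=-\vartheta$, we find
$$\overline{D^2\vartheta\,\nabla\vartheta\cdot\nabla\vartheta}=\tfrac12\,\overline{\vartheta|\nabla\vartheta|^2}=\tfrac14\,\overline{\vartheta^3}=\tfrac38 .$$
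Thus \eqref{J} and \eqref{H} give
$$J_1=1+\frac{q-1}{8\sqrt q}\,\eps^3+O(\eps^4).$$
Since $q>1$, we can fix $\eps$ with $J_1>1$. By continuity $J_t>1$ for $1\le t<1+\alpha_p$, for some $\alpha_p\in(0,p-2]$. This number depends only on $p$, because $\phi$ is a function of three variables.
\end{proof}

\begin{proof}[Proof of Proposition \ref{snow}]
Let $\phi$ be given by Lemma \ref{wiggle}. We choose three parameters in this order: $\tau$ small, $\sigma$ small, and $k$ large. On $\overline B_1\cap\{x_N\ge-\frac12\}$ let
$$\zeta(x)=|x+e_N|^{-\beta}-\big(1+(1-\tau)^2\big)^{-\beta/2},\qquad\psi=x_N+\sigma\zeta,$$
with $\beta=\beta(N,p)$ so large that $L\zeta>0$. Then $F_p[\psi]=\sigma L\zeta+O(\sigma^2)>0$ for small $\sigma$. Define
$$\Phi(x)=k^{-1}\phi\big(kx',k\psi(x)\big)\quad\hbox{on }D=\{x\in\overline B_1:\ x_N\ge-\tfrac12,\ k\psi\ge-1\}.$$
Let $W=\Phi^+$ in $D$ and $W=0$ in $\overline B_1\setminus D$. This function is continuous, because $\Phi<0$ where $k\psi=-1$, and $k\psi<-1$ where $x_N=-\frac12$.

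\medskip\noindent\emph{The function $W$ is admissible.} The map $Y(x)=(x',\psi(x))$ satisfies $DY={\rm Id}+O(\sigma)$. With the derivatives of $\phi$ evaluated at $kY(x)$, we have
$$\nabla\Phi=DY^T\nabla\phi\ne0,\qquad D^2\Phi=k\,DY^TD^2\phi\,DY+\partial_N\phi\,D^2\psi .$$
Let $E=e^{-\gamma k\psi/2}$. By (i), $|D^2\phi|+|\partial_N\phi-1|+|\nabla\Phi-\nabla\psi|\le CE$. As $F_p$ is linear in the Hessian and smooth in the gradient, (ii) gives, for small $\sigma$ and all $k\geq1$,
$$F_p[\Phi]\ge k(c-C\sigma)E+F_p[\psi]-C\sigma E>0 .$$

\medskip\noindent\emph{The boundary inequality.} On $\partial B_1$ we have $|x+e_N|^2=2+2x_N$. So $\zeta<0$ at the points of $\partial B_1$ with $x_N\ge-\tau/4$. At those with $-\frac12\le x_N\le-\tau/4$ we have $\psi<0$ for small $\sigma$. In both cases $\psi<x_N^+$. Since $|\Phi-\psi|\le C/k$, it follows that $W\prec x_N^+$ on $\partial B_1$ for large $k$.

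\medskip\noindent\emph{The similarities.} Let $\Sigma=\{\Phi=0,\ |x'|<1-2\tau\}$. The function $\zeta$ is positive on the disc $\{|x'|\le1-2\tau,\ x_N=0\}$. Hence, for small $\sigma$, there is $d\in(0,\tau)$ such that for all large $k$ the closure of $\Sigma$ lies in the interior of
$$K=\{|x|\le1-\tau/2,\ x_N\le-d\}.$$
The map $Y$ sends $\Sigma$ onto $\{\phi(k\,\cdot)=0,\ |x'|<1-2\tau\}$. Let $\omega_{N-1}$ be the volume of the unit ball of $\R^{N-1}$. By periodicity, for $e=t$ and $e=q$,
\begin{equation}\label{area}
\frac1{\omega_{N-1}}\int_\Sigma|\nabla\Phi|^e=J_e+O(\tau+\sigma)+o(1)\qquad\hbox{as }k\to\infty .
\end{equation}

With $k$ fixed, Vitali's theorem provides finitely many disjoint closed balls, with centers $y_i\in\Sigma$ and radii $(1+d)r_i$ as small as we wish, which cover $\Sigma$ up to a set of arbitrarily small area. Let $s_i=|\nabla\Phi(y_i)|$, let $Q_i$ be a rotation with $s_iQ_ie_N=\nabla\Phi(y_i)$, and set
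$$T_i(x)=y_i+r_iQ_i\big(x+\tfrac d2e_N\big).$$
For small $r_i$, the balls $T_i(\overline B_1)$ are disjoint and contained in $K\cap D$, and $r_is_i\le1$. Taylor's formula gives
$$\Phi(T_ix)=r_is_i\big(x_N+\tfrac d2\big)+O(r_i^2)\qquad\hbox{in }\overline B_1 .$$
Therefore $W\circ T_i\ge r_is_ix_N^+$ in $\overline B_1$ and $W\circ T_i=0$ in $K$, so that we have a generator.

Finally, $\omega_{N-1}(1+d)^{N-1}\sum r_i^{N-1}s_i^e$ is as close as we wish to $\int_\Sigma|\nabla\Phi|^e$. By \eqref{area} and $d<\tau$, the sums $\sum r_i^{N-1}s_i^t$ and $\sum r_i^{N-1}s_i^q$ can be made arbitrarily close to $J_t$ and $J_q$. Since $J_t>1>J_q$, the proposition follows.
\end{proof}

\end{document}
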